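\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\id}{\mathrm{id}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\Proof}{\noindent{\bf Proof.}\ }
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\title{\bf A Change of Variable for Diffusion Approximations\\ of Discontinuous ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bressan, Mazzola and Nguyen approximated Markov semigroups, whose paths solve a discontinuous ODE $\dot x=f(x)$, by diffusions with smooth drifts and vanishing noise. We give a short proof of their theorem, and of its deterministic counterpart. A single formula provides the drifts, and no classification of the semigroups is needed. The proof applies to every bounded Borel function $f$. It also shows that a semigroup can be approximated exactly when it preserves order, a property which follows from the strong Markov property.
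\end{abstract}

\section{Introduction}

Let $f:\R\to\R$ be a Borel function with $|f|\le M$, for some $M>0$. We study the Cauchy problem
\begin{equation}\label{ode}
\dot x=f(x),\qquad x(0)=x_0 .
\end{equation}
Solutions are meant in the sense of Carath\'eodory, so that $x(t)=x_0+\int_0^tf(x(\tau))\,d\tau$ for $t\ge0$. In general there are many of them. For regulated $f$ satisfying a ``no jam'' condition, Bressan, Mazzola and Nguyen described in \cite{BMN1} how deterministic and Markovian selections are built, and showed in \cite{BMN2} that these are limits of smooth systems. Our goal is a simpler proof of the two theorems in \cite{BMN2}. We begin with the relevant definitions.

\begin{definition}
A {\bf deterministic semigroup} compatible with (\ref{ode}) is a family of maps $S_t:\R\to\R$, $t\ge 0$, such that $S_tS_\tau=S_{t+\tau}$ and $t\mapsto S_tx_0$ solves (\ref{ode}) for each $x_0$.
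\end{definition}

Set $F(x)\doteq\bigcap_{\delta>0}\overline{\rm co}\,f([x-\delta,x+\delta])$. For regulated $f$, this is the convex hull of $f(x-)$, $f(x)$ and $f(x+)$.

\begin{definition}
We say that $f_n\to f$ {\bf in the sense of the graph} if, given $\ve,N>0$, for all large $n$ the points $(x,f_n(x))$ with $|x|\le N$ lie within distance $\ve$ of the graph of $F$.
\end{definition}
By compactness, it suffices to check that $d\bigl(f_n(x_n),F(x)\bigr)\to0$ whenever $x_n\to x$.

\begin{theorem}\label{t:1}
For every deterministic semigroup $S$ compatible with (\ref{ode}) there exist smooth functions $f_n\to f$, in the sense of the graph, such that the flows $S^n$ of $\dot x=f_n(x)$ satisfy
\[
\lim_{n\to\infty}\ \sup_{t\ge0}\,|S^n_tx-S_tx|=0\qquad\hbox{for every }x\in\R .
\]
\end{theorem}

We now turn to random selections, which are our main concern.

\begin{definition}\label{d:markov}
Transition kernels $P_t(x,A)$ satisfying the Chapman--Kolmogorov equation form a {\bf Markov semigroup} compatible with (\ref{ode}) if, for every $x_0$, there is a Markov process $(X_t)_{t\geq 0}$ with these kernels whose paths solve (\ref{ode}). The semigroup is {\bf order preserving} if $x\mapsto P_t(x,\,]c,+\infty[\,)$ is nondecreasing for all $t$ and $c$.
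\end{definition}
We denote by $\PP_x$ the law of the process started at $x$, by $\E_x$ the expectation, and write $P_t\vp(x)=\E_x\vp(X_t)$. Given a Wiener process $W$, we call $P^{(n)}_t$ the kernels of the diffusion
\begin{equation}\label{diff}
dX=f_n(X)\,dt+\sigma_n\,dW .
\end{equation}

\begin{theorem}\label{t:2}
Let $P$ be a Markov semigroup compatible with (\ref{ode}). If $P$ is order preserving, there exist $f_n\in\C^\infty$ and $\sigma_n>0$ such that
\begin{itemize}
\item[(i)] $f_n\to f$ in the sense of the graph,
\item[(ii)] $\sigma_n\to0$,
\item[(iii)] $P^{(n)}_t\vp(x)\to P_t\vp(x)$ for every $x\in\R$, every $t>0$, and every bounded continuous $\vp$.
\end{itemize}
Conversely, if (iii) holds for some sequence of diffusions (\ref{diff}) with smooth drifts, then $P$ is order preserving.
\end{theorem}

Order preservation does not appear in \cite[Theorem~1.2]{BMN2}, and this needs a comment. The proof given there starts from the list of semigroups in \cite{BMN1}, which are built from deterministic motion, exponential waiting times, and branching points. We check in Section~\ref{s:2} that every semigroup on this list is order preserving, as is every strong Markov one. Thus Theorem~\ref{t:2} covers all the semigroups treated in \cite{BMN2}. However, if the Markov property is required only at deterministic times, the list is not exhaustive, and the statement without order preservation is false (Example~\ref{e:1}). By its converse part, Theorem~\ref{t:2} gives the conclusion in every case where it is true.

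The paper is arranged as follows. Section~\ref{s:2} discusses order preservation. Section~\ref{s:3} introduces a change of variable, which is applied to Theorem~\ref{t:1} in Section~\ref{s:4}. Theorem~\ref{t:2} is proved in Sections~\ref{s:5} and~\ref{s:6}, which do not depend on Section~\ref{s:4}.

The main idea is to replace $x$ by the discounted mean position
\begin{equation}\label{u}
y=u(x)\doteq\E_x\int_0^\infty e^{-t}X_t\,dt .
\end{equation}
The function $u$ is strictly increasing, so it has a continuous generalized inverse $h$. In the variable $y$, the mean velocity is the continuous function $b(y)=y-h(y)$. The motion takes place on a closed set $K$, and all random waiting and branching is encoded in the gaps of $K$. We therefore take a diffusion with drift close to $b$, whose noise is very small near $K$ and very large in the gaps. In the coordinate where its noise is constant, this diffusion has the form (\ref{diff}). In this way we avoid the reduction to finitely many special points, the gluing of local limits, and the parabolic barriers of \cite{BMN2}.

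The closest earlier work is \cite{BMN1,BMN2}, although no result from these papers enters our proofs. Changing variables by a solution of a Kolmogorov equation goes back to Zvonkin \cite{Z}; see \cite{FGP} for a version with resolvents. Enlarging the state space by means of resolvents is an idea of Ray \cite{R}. Stone \cite{St} obtained processes on closed subsets of the line as limits of diffusions, and passing from resolvents to semigroups is the classical Trotter--Kato method \cite{EK}. For the different problem in which the noise vanishes while the drift is kept fixed, see \cite{BB,FMP}.

\section{Order preserving semigroups}\label{s:2}

Every solution of (\ref{ode}) is $M$-Lipschitz. It is also monotone, as observed by Binding \cite{B}. Indeed, if $x(t_1)=x(t_2)$, then
\[
\int_{t_1}^{t_2}\dot x^2\,dt=\int_{t_1}^{t_2}f(x)\,\dot x\,dt=\int_{x(t_1)}^{x(t_2)}f(z)\,dz=0,
\]
so $x(\cdot)$ is constant on $[t_1,t_2]$. A continuous function with this property is monotone.

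\begin{lemma}\label{l:order}
Let $T_z$ be the first time when $X_t=z$. A compatible Markov semigroup is order preserving, provided that for all $x,z,t$ and all Borel sets $A$ one has
\begin{equation}\label{restart}
\PP_x\{T_z<\infty,\ X_{T_z+t}\in A\}=\PP_x\{T_z<\infty\}\,P_t(z,A).
\end{equation}
\end{lemma}

\Proof Set $\pi(x)=P_t(x,\,]c,+\infty[\,)$. Let $x<z\le c$. A path from $x$ with $X_t>c$ is nondecreasing, visits $z$, and satisfies $X_{T_z+t}>c$. Hence $\pi(x)\le\pi(z)$. Next, let $c\le z<x$. A path from $x$ with $X_t\le c$ is nonincreasing, visits $z$, and satisfies $X_{T_z+t}\le c$. Hence $1-\pi(x)\le1-\pi(z)$. Thus $\pi$ is nondecreasing on $]-\infty,c]$ and on $[c,+\infty[\,$. \fin

The identity (\ref{restart}) holds for strong Markov processes and for deterministic semigroups. It also holds for all the processes constructed in \cite{BMN1} and recalled in \cite[Section~2]{BMN2}. There, a path which arrives at $z$ continues by the same rule as a path started at $z$, using waiting times that are independent of those already spent.

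The next example imitates the familiar Brownian motion which is frozen when started at the origin.

\begin{example}\label{e:1}{\rm
Let $A=\{0\}\cup\{-4^{-k}\,;\ k\ge1\}$ and $f(x)=\min\{1,\sqrt{d(x,A)}\}$. This function is bounded and continuous, so it meets the assumptions of \cite{BMN2}. Since $1/f$ is locally integrable, a strictly increasing solution starts from every point. Follow this solution, pausing at each point $-4^{-k}$ for an independent exponential time with mean $2^{-k}$. This defines a compatible Markov semigroup.

A path from $x<0$ crosses the origin at a finite time whose law has no atoms. Hence $P_t(x,\{0\})=0$ for all $x\ne0$ and $t\ge0$. We can therefore redefine the path starting at $0$ to be constant, and the conditions of Definition~\ref{d:markov} still hold. For large $t$, the new semigroup satisfies
\[
P_t(-1,\,]0,+\infty[\,)>0=P_t(0,\,]0,+\infty[\,).
\]
It is not order preserving, and so it is not a limit of diffusions.}
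\end{example}

\section{A change of variable}\label{s:3}

From now on $P$ is an order preserving Markov semigroup compatible with (\ref{ode}). Along each path, the function $J_t\doteq\int_0^\infty e^{-\tau}X_{t+\tau}\,d\tau$ satisfies
\begin{equation}\label{J}
\dot J_t=J_t-X_t,\qquad |J_t-X_t|\le M .
\end{equation}
By (\ref{u}) and the Markov property, $u(x)=\E_xJ_0$ and $P_tu(x)=\E_xJ_t$. Therefore
\begin{equation}\label{Pu}
|u-\id|\le M,\qquad |P_tu-u|\le Mt,\qquad \lim_{t\to0+}\frac{P_tu(x)-u(x)}{t}=u(x)-x .
\end{equation}
Since $x\mapsto\E_xX_t$ is nondecreasing and $|X_t-X_0|\le Mt$, for every $\delta>0$ we have
\begin{equation}\label{incr}
u(x+\delta)-u(x)\ge\int_0^\infty e^{-t}\max\{\delta-2Mt,\,0\}\,dt>0 .
\end{equation}
We can thus define
\[
h(y)\doteq x\quad\hbox{if }\ u(x-)\le y\le u(x+),\qquad\qquad b(y)\doteq y-h(y).
\]
The function $h$ is nondecreasing and uniformly continuous, and $|b|\le M$.

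Fix a smooth, even probability density $\rho$, with support $[-1,1]$ and nonincreasing on $[0,1]$. Set $\rho_r(x)=r^{-1}\rho(x/r)$ and $u_r=\rho_r*u$. By (\ref{incr}) we have $\inf u_r'>0$, so we can define
\[
h_r\doteq u_r^{-1},\qquad b_r(y)\doteq y-h_r(y).
\]

\begin{lemma}\label{l:moll}
All derivatives of $h_r$ are bounded, $\inf h_r'>0$, $|h_r-h|\le r$, and $|b_r|\le M$. Moreover, setting $x=h_r(y)$ and $I=[x-2r,x+2r]$, one has
\begin{gather}
\inf_I f\ \le\ b_r(y)\,h_r'(y)\ \le\ \sup_I f,\label{drift}\\
|y-c|\,h_r'(y)\le r\qquad\hbox{for all }c\in[u(x-),u(x+)].\label{flat}
\end{gather}
\end{lemma}

\Proof {\bf 1.} The function $u_r-\id=\rho_r*(u-\id)$ is bounded by $M$ and has bounded derivatives. In addition, $u(x-r)\le u_r(x)\le u(x+r)$. This gives the first assertions.

\step{2} Let $m=\sup_If$. If $|z-x|\le r$ and $Mt\le r$, a path from $z$ stays in $I$ up to time $t$. Thus $X_t\le z+mt$, and $P_tu(z)\le u(z+mt)$. Subtract $u(z)$, divide by $t$, and integrate against $\rho_r(x-z)\,dz$. Letting $t\to0$ and using (\ref{Pu}), we obtain $u_r(x)-x\le m\,u_r'(x)$. This is the upper bound in (\ref{drift}). The lower bound is proved in the same way.

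\step{3} For $\zeta\ge0$ we have $\int_\zeta^\infty\rho_r\le r\rho_r(\zeta)$. Let $du$ be the Stieltjes measure of $u$. By Fubini's theorem,
\[
u_r(x)-c\le\int_0^\infty\rho_r(\zeta)\,du\bigl([x,x+\zeta]\bigr)\,d\zeta\le r\int\rho_r(z-x)\,du(z)=r\,u_r'(x).
\]
The same bound holds for $c-u_r(x)$, proving (\ref{flat}). \fin

Notice that (\ref{drift}) implies
\begin{equation}\label{graph}
d\bigl(b_{r_n}(y_n)\,h'_{r_n}(y_n),\,F(x)\bigr)\to0\qquad\hbox{whenever }\ r_n\to0,\ \ h(y_n)\to x .
\end{equation}
To obtain convergence from every initial point, including the jumps of $u$, we shall adjust the coordinate slightly.

\begin{lemma}\label{l:adjust}
Let $D=\{z_1,z_2,\dots\}$ contain all jump points of $u$. There exist numbers $\ve_n>0$ with the following property. Let $k_n$ be increasing diffeomorphisms of $\R$, converging to $h$ locally uniformly, with $|k_n(u(z_i))-z_i|\le\ve_n$ for $i\le n$. Then there are maps $\psi_n$, with $\psi_n-\id\in\C_c^\infty$ and $\|\psi_n-\id\|_{\C^2}\le\frac1{2n}$, such that $H_n\doteq\psi_n\circ k_n$ satisfies
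\begin{equation}\label{start}
H_n^{-1}(x)\to u(x)\qquad\hbox{for every }x\in\R .
\end{equation}
If $x\in D$, then $H_n^{-1}(x)=u(x)$ for all large $n$.
\end{lemma}

\Proof For $i\le n$, take $\beta_{n,i}\in\C_c^\infty$ equal to $1$ near $z_i$ and to $0$ near the other points $z_j$, $j\le n$. Set
\[
\psi_n(x)=x+\sum_{i\le n}\bigl(z_i-k_n(u(z_i))\bigr)\beta_{n,i}(x).
\]
If $\ve_n$ is small, the $\C^2$ bound holds and $H_n(u(z_i))=z_i$ for $i\le n$. If $x\notin D$, then $h(u(x)-\ve)<x<h(u(x)+\ve)$ for every $\ve>0$. For large $n$ these inequalities also hold with $H_n$ in place of $h$, and (\ref{start}) follows. \fin

\section{Smooth flows approximating a deterministic semigroup}\label{s:4}

Here we prove Theorem~\ref{t:1}. By Lemma~\ref{l:order}, Section~\ref{s:3} applies to $X_t=S_tx$.

\step{1} By (\ref{J}), the function $y(t)=u(S_tx)=J_t$ solves $\dot y=b(y)$, and $S_tx=h(y(t))$. Since $h$ is nondecreasing, $b$ is one-sided Lipschitz, and this equation has forward uniqueness.

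Let $Z=b^{-1}(0)$. We claim that $0\in F(h(y))$ for $y\in Z$. Otherwise we have, say, $f\ge c>0$ near $x=h(y)$. Then $u-\id$ has a positive lower bound near $x$, so that $b(y)\ge u(x-)-x>0$, a contradiction.

\step{2} Using a partition of unity, choose smooth functions $\tilde b_n$ on $\R\setminus Z$ such that
\begin{equation}\label{times}
\bigl|1/\tilde b_n(y)-1/b(y)\bigr|\le\tfrac1{2n}\min\bigl\{|b(y)|^{-1},\,e^{-|y|}\bigr\}.
\end{equation}
Take smooth cutoffs $0\le\chi_n\le1$, equal to $0$ where $d(y,Z)\le1/n$ and to $1$ where $d(y,Z)\ge2/n$.

Let $D$ contain the jumps of $u$, and the images under $h$ of the endpoints of the components of $\R\setminus Z$. Choose $r_n\le\min\{\ve_n,1/n\}$ so small that $|b/b_{r_n}-1|\le1/n$ on the compact set $\{|y|\le n,\ d(y,Z)\ge1/n\}$. Apply Lemma~\ref{l:adjust} with $k_n=h_{r_n}$, so that $H_n\to h$ uniformly, and define
\[
f_n\circ H_n\doteq\chi_n\,\tilde b_n\,H_n' .
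\]
Let $x_n\to x$. Passing to a subsequence, we can assume $y_n=H_n^{-1}(x_n)\to y$, with $h(y)=x$. Then
\[
f_n(x_n)=\chi_n(y_n)\,(1+o(1))\,b_{r_n}(y_n)\,h'_{r_n}(y_n).
\]
If $y\notin Z$, then $\chi_n(y_n)=1$ for large $n$. If $y\in Z$, the interval $F(x)$ contains $0$. In both cases (\ref{graph}) yields $d(f_n(x_n),F(x))\to0$.

\step{3} Fix $x$. The function $y_n(t)=H_n^{-1}(S_t^nx)$ solves $\dot y_n=(\chi_n\tilde b_n)(y_n)$, with $y_n(0)\to y(0)$. Since $h$ is uniformly continuous and $H_n\to h$ uniformly, it suffices to show that $y_n(\cdot)\to y(\cdot)$ uniformly on $[0,+\infty[\,$.

If $y(0)\in Z$, then $y(\cdot)$ is constant. When $x\in D$, we have $y_n\equiv y(0)$ for large $n$. When $x\notin D$, points of $Z$ accumulate at $y(0)$ from both sides, and $y_n$ cannot cross them.

Otherwise assume, say, $b(y(0))>0$, and let $\gamma\le+\infty$ be the first point of $Z$ to the right of $y(0)$. For large $n$, both $y$ and $y_n$ are nondecreasing, remain $\le\gamma$, and have speed $\le2M$. By (\ref{times}), the times at which they reach a level $c$ differ by $o(1)$, uniformly for $\max\{y(0),y_n(0)\}\le c<\gamma-2/n$. Hence $\sup_t|y_n(t)-y(t)|\le o(1)+2/n$. \fin

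\section{An identification lemma}\label{s:5}

We return to a general order preserving semigroup. Let $\xi_t\doteq{\rm sign}(J_t-X_t)$. Since paths are monotone, $\xi_t$ equals $1$, $-1$ or $0$ according as the path after time $t$ goes up, goes down, or stays constant. Whenever $\PP_x\{\xi_0=\nu\}>0$, define
\[
U(x,\nu)\doteq\E_x[\,J_0\mid\xi_0=\nu\,].
\]
We call $K$ the closure of the set of all these values.

\begin{lemma}\label{l:K}
For every $x$ one has $\PP_x\{\xi_0=0\}\in\{0,1\}$ and $u(x-)\le U(x,\nu)\le u(x+)$.
\end{lemma}

\Proof Let $p=\PP_x\{\xi_0=0\}$. The Markov property gives $p=\PP_x\{X_t=x\}\,p$, and letting $t\to\infty$ we find $p=p^2$. If $p=1$, then $U(x,0)=u(x)$. If $p=0$, then $U(x,-1)\le u(x)\le U(x,1)$, whenever these values are defined. By symmetry, it remains to show that $U(x,1)\le u(x+)$.

Let $T$ be the first multiple of $\delta>0$ at which $X_T>x$. Then $\{T<\infty\}=\{\xi_0=1\}$. On this event, $J_0\le J_T$ and $X_T\le x+M\delta$. The Markov property at the times $j\delta$ gives $U(x,1)\le u(x+M\delta)$, and we let $\delta\to0$. \fin

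As a consequence, $h(U(x,\nu))=x$. Moreover, the only points of $K$ which can lie in $]u(x-),u(x+)[$ are the values $U(x,\nu)$. There are at most two of them.

\begin{lemma}\label{l:ident}
Let $\lambda>0$, let $\vp$ be bounded and continuous, and let $V$ be bounded and $L$-Lipschitz. Set $G=\lambda V-\vp\circ h$, and assume that
\begin{itemize}
\item[(a)] $V$ is affine on each component of $\R\setminus K$,
\item[(b)] for each $y\in K$, one has $V(y+t\,b(y))-V(y)=t\,G(y)+o(t)$ as $t\to0+$.
\end{itemize}
Then $V(u(x))=\int_0^\infty e^{-\lambda t}P_t\vp(x)\,dt$ for every $x\in\R$.
\end{lemma}

\Proof {\bf 1.} Set $Y_t=U(X_t,\xi_t)$, and let $\mathcal G_t$ be the $\sigma$-algebra generated by $(X_\tau)_{\tau\le t}$ and $\xi_t$. By the Markov property, $Y_t=\E_x[J_t\mid\mathcal G_t]$. The variable $\xi_0$ is $\mathcal G_t$-measurable, because it equals ${\rm sign}(X_t-X_0)$ if $X_t\ne X_0$, and $\xi_t$ otherwise.

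Fix $x$ and $\nu$, put $y=U(x,\nu)$, and write $\E^\nu=\E_x[\,\cdot\mid\xi_0=\nu]$. Since $\E^\nu[J_0-X_0]=y-x=b(y)$, from (\ref{J}) we obtain
\begin{equation}\label{mean}
\E^\nu[Y_t-y]=\E^\nu[J_t-J_0]=t\,b(y)+o(t),\qquad\bigl|\E^\nu[Y_t-y]\bigr|\le Mt .
\end{equation}

\step{2} We claim that
\begin{equation}\label{gen}
\E^\nu[V(Y_t)-V(y)]=t\,G(y)+o(t),\qquad\bigl|\E^\nu[V(Y_t)-V(y)]\bigr|\le LMt .
\end{equation}
If $\nu=0$, then $Y_t=y$ and $b(y)=0$, so that $G(y)=0$ by (b).

Let $\nu=1$, the case $\nu=-1$ being symmetric. Then $b(y)>0$, and by (b) the right derivative of $V$ at $y$ is $p=G(y)/b(y)$. If $X_t=x$, we have $Y_t=y$. If $X_t>x$, Lemma~\ref{l:K} gives
\[
y\le u(x+)\le Y_t\le u(x+2Mt).
\]
Now $V$ is affine on the (possibly degenerate) interval $[y,u(x+)]$, while $u(x+2Mt)\to u(x+)$ as $t\to0$. Therefore
\[
V(Y_t)-V(y)=(p+o(1))\,(Y_t-y),
\]
where $o(1)$ is uniform over the paths. Since $Y_t-y\ge0$, both parts of (\ref{gen}) follow from (\ref{mean}).

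\step{3} Let $v=V\circ u$. Under $\PP_x$, the variable $Y_0$ has mean $u(x)$. It takes at most two values, and $V$ is affine between them. Hence $v(x)=\E_xV(Y_0)$, and $P_tv(x)=\E_xV(Y_t)$ by the Markov property. Averaging (\ref{gen}) over $\nu$, we find
\[
|P_tv-v|\le LMt,\qquad\lim_{t\to0+}\frac{P_tv(x)-v(x)}{t}=\E_xG(Y_0)=\lambda v(x)-\vp(x).
\]
By the semigroup property and dominated convergence, $t\mapsto e^{-\lambda t}P_tv(x)$ is Lipschitz, with right derivative $-e^{-\lambda t}P_t\vp(x)$. An integration over $[0,+\infty[$ completes the proof. \fin

\section{Diffusions approximating a Markov semigroup}\label{s:6}

We now prove Theorem~\ref{t:2}. Besides It\^o's formula, we use two standard facts \cite[Chapter~5]{KS} about a scalar equation $dY=\beta(Y)\,dt+\sqrt{2a(Y)}\,dW$, whose coefficients are smooth and bounded with all their derivatives, and $\inf a>0$. First, two solutions driven by the same $W$ remain ordered. Second, if $\phi$ is smooth and bounded with all its derivatives, and $\lambda>0$, then $V(y)=\E[\int_0^\infty e^{-\lambda t}\phi(Y_t)\,dt\mid Y_0=y]$ is a $\C^2$ solution of $aV''+\beta V'=\lambda V-\phi$.

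\step{1} We first construct the diffusions. Let $D=\{z_1,z_2,\ldots\}$ contain the jumps of $u$, and let $\ve_n$ be as in Lemma~\ref{l:adjust}. Choose $0<\delta_n\le1/n$ such that $\delta_n^2+\delta_n|u(z_i)|\le\ve_n$ for $i\le n$. To shorten notation, write $h_n,b_n$ for the functions $h_r,b_r$ with $r=\delta_n^2$. By (\ref{flat}) and Lemma~\ref{l:K},
\begin{equation}\label{small}
d(y,K)\,h_n'(y)\le\delta_n^2 .
\end{equation}
Take a smooth cutoff $0\le\chi_n\le1$ with bounded derivatives, equal to $1$ where $d(y,K)\le\delta_n$ and to $0$ where $d(y,K)\ge3\delta_n$. For a small $s=s_n>0$ with $s^6\le\delta_n$, to be fixed in the next step, define
\begin{equation}\label{k}
k_n(y)\doteq h_n(0)+\int_0^y\bigl(\chi_nh_n'+s^6\bigr)\,dz,\qquad\qquad\sigma_n\doteq s^5 .
\end{equation}
By (\ref{small}) we have $0\le(1-\chi_n)h_n'\le\delta_n$. Hence
\begin{equation}\label{kclose}
|k_n'-h_n'|\le\delta_n,\qquad|k_n(y)-h(y)|\le\delta_n^2+\delta_n|y| .
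\end{equation}
Lemma~\ref{l:adjust} thus provides diffeomorphisms $H_n=\psi_n\circ k_n$, which converge to $h$ locally uniformly and satisfy (\ref{start}). Consider the equation
\begin{equation}\label{Y}
dY=b_n(Y)\,dt+\sqrt{2a_n(Y)}\,dW,\qquad\qquad a_n\doteq\frac{\sigma_n^2}{2(H_n')^2}\,.
\end{equation}
By It\^o's formula, $X=H_n(Y)$ solves (\ref{diff}), with the smooth drift $f_n$ defined by
\begin{equation}\label{fn}
f_n\circ H_n\doteq b_nH_n'+a_nH_n'' .
\end{equation}

\step{2} Next we choose $s$. In this step, $C$ denotes constants which may depend on $n$, but not on $s$. Recall that $\frac12\le\psi_n'\le\frac32$ and $|\psi_n''|\le1$. By (\ref{k}), we have $a_n\le Cs^{10}$ where $\chi_n=1$, and $a_n\ge\frac29s^{-2}$ where $\chi_n=0$.

Since $k_n'\ge0$, Taylor's formula gives $k_n'(y)+k_n''(y)\tau+\frac12\|k_n'''\|_\infty\tau^2\ge0$ for all $\tau\in\R$. Hence $|k_n''|\le C(k_n')^{1/2}$, which is Glaeser's inequality \cite{G}. Using $k_n'\ge s^6$, we obtain
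\[
|a_nH_n''|\le\frac{\sigma_n^2}2\left(\frac{|\psi_n''|}{(\psi_n')^2}+\frac{|k_n''|}{\psi_n'\,(k_n')^2}\right)\le Cs^{10}\,(1+s^{-9})\le Cs .
\]
We can thus fix $s$ so small that $\sigma_n\le1/n$, $|a_nH_n''|\le1/n$, and
\begin{equation}\label{an}
a_n(y)\le\delta_n^2\quad\hbox{if }d(y,K)\le\delta_n,\qquad\qquad a_n(y)\ge n\quad\hbox{if }d(y,K)\ge3\delta_n .
\end{equation}
In particular, (ii) holds. From (\ref{fn}) and (\ref{kclose}), together with $|b_n|\le M$ and $|b_nh_n'|\le M$, it follows that
\[
\|f_n\circ H_n-b_nh_n'\|_\infty\to0 .
\]
So the drifts $f_n$ are uniformly bounded. If $x_n\to x$, the points $y_n=H_n^{-1}(x_n)$ are bounded and $h(y_n)\to x$. Hence (i) follows from (\ref{graph}).

\step{3} Fix $\vp\in\C_c^\infty$ and $\lambda\ge1$, and set $L=\|\vp'\|_\infty$. For the solution of (\ref{Y}) with $Y_0=y$, define
\[
V_n(y)\doteq\E\int_0^\infty e^{-\lambda t}\vp(h_n(Y_t))\,dt .
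\]
Then $|V_n|\le\|\vp\|_\infty$ and
\begin{equation}\label{res}
a_nV_n''+b_nV_n'=G_n\doteq\lambda V_n-\vp\circ h_n .
\end{equation}
Let $Y\le\widetilde Y$ be two solutions of (\ref{Y}), starting at $y<\tilde y$. Since $b_n=\id-h_n$, we have
\[
\frac d{dt}\Bigl(e^{-t}\,\E[\widetilde Y_t-Y_t]\Bigr)=-e^{-t}\,\E\bigl[h_n(\widetilde Y_t)-h_n(Y_t)\bigr].
\]
Therefore $\int_0^\infty e^{-t}\,\E|h_n(\widetilde Y_t)-h_n(Y_t)|\,dt\le\tilde y-y$, and this yields $|V_n'|\le L$.

\step{4} By Ascoli's theorem, every subsequence has a further subsequence along which $V_n\to V$ locally uniformly. Then $G_n\to G=\lambda V-\vp\circ h$ and $b_n\to b$ locally uniformly as well. We check that $V$ satisfies the assumptions of Lemma~\ref{l:ident}.

By (\ref{res}), the functions $a_nV_n''$ are uniformly bounded. By (\ref{an}), we thus have $V_n''\to0$ locally uniformly on $\R\setminus K$. This proves (a).

Now let $y\in K$. The mean value theorem gives points $y_n\in[y-\delta_n,y+\delta_n]$ where $|V_n''(y_n)|\le L/\delta_n$. By (\ref{an}) we have $a_n(y_n)V_n''(y_n)\to0$, and hence
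\[
b_n(y_n)V_n'(y_n)\to G(y).
\]
If $b(y)=0$, this yields $G(y)=0$, which is (b). If $b(y)>0$, it yields $V_n'(y_n)\to p\doteq G(y)/b(y)$. Given $\ve>0$, choose $\eta>0$ such that, for large $n$, one has $b_n>0$ and $|G_n/b_n-p|<\ve$ on $[y-\eta,y+\eta]$. On this interval,
\[
V_n''=\frac{b_n}{a_n}\Bigl(\frac{G_n}{b_n}-V_n'\Bigr)
\]
is negative where $V_n'\ge p+\ve$, and positive where $V_n'\le p-\ve$. Hence $|V_n'-p|\le\ve$ on $[y_n,y+\eta]$, for large $n$. Letting $n\to\infty$ and then $\ve\to0$, we see that $V$ has right derivative $p$ at $y$. This is (b). The case $b(y)<0$ is symmetric.

\step{5} By Lemma~\ref{l:ident}, the value $V(u(x))$ does not depend on the subsequence. The monotone functions $H_n$ and $h_n$ converge to $h$ locally uniformly, and $\vp$ has compact support, so that $\|\vp\circ H_n-\vp\circ h_n\|_\infty\to0$. Recalling (\ref{start}), for every $x\in\R$ and $\lambda\ge1$ we conclude
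\[
\int_0^\infty e^{-\lambda t}P^{(n)}_t\vp(x)\,dt=V_n\bigl(H_n^{-1}(x)\bigr)+o(1)\ \longrightarrow\ \int_0^\infty e^{-\lambda t}P_t\vp(x)\,dt .
\]
Since $f_n$ and $\sigma_n$ are uniformly bounded, It\^o's formula shows that the bounded functions $t\mapsto P_t^{(n)}\vp(x)$ are uniformly Lipschitz. By Ascoli's theorem and the uniqueness of the Laplace transform, they converge to the continuous function $t\mapsto P_t\vp(x)$, for every $t$. This proves (iii) for $\vp\in\C_c^\infty$. As the limit $P_t(x,\cdot)$ is a probability measure, (iii) holds for all bounded continuous $\vp$.

\step{6} It remains to prove the converse. When $f_n$ is smooth, two solutions of (\ref{diff}) driven by the same $W$ never cross. Hence $P_t^{(n)}\vp$ is nondecreasing, for every bounded, continuous, nondecreasing $\vp$. By (iii), the same is true of $P_t\vp$. Letting $\vp$ increase to the indicator function of $]c,+\infty[\,$, we conclude that $P$ is order preserving. \fin

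\end{document}
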